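\documentclass[english]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\df}{\operatorname{def}}

\begin{document}
\title{Rota's basis conjecture holds for expanding families of spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Rota's basis conjecture predicts that the elements of any $n$ bases of a rank-$n$ matroid can be regrouped into $n$ transversal bases. For graphic matroids, this means regrouping $n$ spanning trees on $n+1$ vertices into $n$ rainbow spanning trees. We prove that this is possible for all large $n$, provided that the trees have maximum degree at most $n^{1/400}$ and their union satisfies a weak expansion condition. The condition depends only on the uncolored union, and it allows an edge to lie in almost all of the trees. As a consequence, the conjecture holds with probability $1-o(1)$ for independent uniformly random spanning trees of any $2$-connected regular expander, of any degree. This answers a question of Sauermann for these graphs and extends a recent theorem of K\"uhn about the complete graph. The proof combines a Borsuk--Ulam type argument with absorption.
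\end{abstract}

\section{Introduction}

Let $B_1,\dots,B_n$ be bases of an $n$-dimensional vector space, or of any matroid of rank $n$. We treat them as disjoint, by giving each basis its own copy of any shared element. A \emph{transversal basis} is a basis consisting of one element from each $B_i$. The following conjecture dates from 1989 (see \cite[Conjecture 4]{huang-rota}).

\begin{conjecture}[Rota's basis conjecture]\label{conj-rota}
For any bases $B_1,\dots,B_n$ of a matroid of rank $n$, the union $B_1\cup\dots\cup B_n$ has a partition into $n$ transversal bases.
\end{conjecture}

The conjecture is known for strongly base orderable matroids \cite{wild} and for paving matroids \cite{geelen-humphries}. Algebraic methods settle it in certain special ranks. The results of Drisko \cite{drisko} and Glynn \cite{glynn} on the Alon--Tarsi conjecture give the dimensions $p\pm 1$ in characteristic zero, for odd primes $p$. Ercan recently added dimension $p$ in characteristic $p$ \cite{ercan-p}, as well as the ranks $p$ and $p+2$ for regular matroids \cite{ercan-regular}. For arbitrary matroids, Montgomery and Sauermann \cite{montgomery-sauermann} found $(1-o(1))n$ disjoint transversal bases and a cover by $(1+o(1))n$ transversal bases, improving on \cite{aharoni-berger,bucic-et-al,dong-geelen,pokrovskiy}. Absorption has been proposed as a way of turning such approximate results into exact ones \cite{bucic-et-al,montgomery-sauermann,pokrovskiy}.

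Sauermann \cite{sauermann} proved that the conjecture holds with high probability for random bases drawn from a well-dispersed set of vectors. Her hypothesis excludes graphic matroids, and she asked whether the conjecture holds for independent uniformly random spanning trees of a given graph. K\"uhn \cite{kuhn} has just answered this for the complete graph by a reduction to triangle decompositions, and he also obtained a deterministic version for a class of pseudorandom families of trees. The graphic case is also known when all the trees are stars \cite{maezawa-yazawa}, but in general it is open.

Our first result answers Sauermann's question for all $2$-connected regular graphs with even very weak expansion.

\begin{theorem}\label{thm-random}
Let $G_0$ be a simple $2$-connected $d$-regular graph on $n+1$ vertices. Suppose that every set $K$ of at most $(n+1)/2$ vertices is joined to its complement by at least $n^{-1/3000}d|K|$ edges. Let $B_1,\dots,B_n$ be independent uniformly random spanning trees of $G_0$. Then, with probability $1-o(1)$ as $n\to\infty$, the union $B_1\cup\dots\cup B_n$ has a partition into $n$ transversal spanning trees.
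\end{theorem}

The $o(1)$-term is uniform in $d$ and $G_0$. The case $d=n$ is K\"uhn's theorem on random trees. Other examples are hypercubes and $2$-connected cubic expanders. In a cubic graph, an average edge lies in about two thirds of the trees.

Theorem \ref{thm-random} follows from a deterministic statement, which is the main result of this paper. Let $B_1,\dots,B_n$ be spanning trees on a vertex set $V$ of size $n+1$. For a non-empty set $U\su V$, let $e(U)$ be the number of edges of $B_1\cup\dots\cup B_n$ inside $U$, counted with multiplicity, and put
\[\df(U)=n(|U|-1)-e(U),\qquad \mu(U)=\min\{|U|-1,\,|V\sm U|\}.\]
If the forest $B_i[U]$ has $\kappa_i$ components, then $\df(U)=\sum_i(\kappa_i-1)$. So $\df(U)\geq 0$ always holds. Our condition asks for a little room in this inequality.

\begin{definition}\label{def-expanding}
Spanning trees $B_1,\dots,B_n$ on a set $V$ of $n+1$ vertices form a \emph{$D$-expanding family} if each of them has maximum degree at most $D$, and $\df(U)\geq (n/D)\,\mu(U)$ for every non-empty set $U\su V$.
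\end{definition}

In matroid language, the second requirement says that no non-trivial flat contains nearly as many elements as it can. It does not depend on how the edges of the union are distributed among the trees.

\begin{theorem}\label{thm-main}
Let $n$ be sufficiently large, and let $B_1,\dots,B_n$ be an $n^{1/400}$-expanding family of spanning trees on $n+1$ vertices. Then $B_1\cup\dots\cup B_n$ has a partition into $n$ transversal spanning trees.
\end{theorem}

We have not optimized the exponents. Theorem \ref{thm-main} does not settle the whole graphic case. It shows that in a large graphic counterexample, some tree has a vertex of polynomially large degree, or some vertex set $U$ is nearly tight in the sense that $\df(U)<n^{1-1/400}\mu(U)$.

\textit{Organization.} Section \ref{sect-aux} derives Theorem \ref{thm-random} from Theorem \ref{thm-main} and states two auxiliary lemmas. Section \ref{sect-strategy} reduces Theorem \ref{thm-main} to two propositions. These are proved in Sections \ref{sect-absorber} and \ref{sect-cover}, using tools from Section \ref{sect-typical}. The topological argument is in Section \ref{sect-topology}, and Section \ref{sect-concluding} discusses open problems.

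\section{Auxiliary lemmas and preparations}\label{sect-aux}

We write $e(K,K')$ for the number of edges between disjoint vertex sets $K$ and $K'$ in the graph under discussion. Logarithms are natural. The next proof uses standard facts about electrical networks, for which we refer to \cite{lyons-peres}.

\begin{lemma}\label{lem-ust}
Let $0<\gamma\leq 1$, and let $G_0$ be a simple $2$-connected $d$-regular graph on a set $V$ of $n+1$ vertices with $e(K,V\sm K)\geq\gamma d|K|$ whenever $|K|\leq (n+1)/2$. Let $B$ be a uniformly random spanning tree of $G_0$. Then for every non-empty $U\su V$, the expected number of components of $B[U]$ is at least $1+\gamma^6\mu(U)/1536$.
\end{lemma}

\begin{proof}
Put $\eta=\gamma^2/4$. We first check that for all $v\in V$ and $K\su V\sm\{v\}$,
\begin{equation}\label{eq-host}
e(K,V\sm(K\cup\{v\}))\geq \eta d\min\{|K|,n-|K|\}.
\end{equation}
By symmetry we may assume $1\leq |K|\leq n/2$. At most $\min\{d,|K|\}$ edges join $K$ to $v$. If $\max\{d,|K|\}\geq 2/\gamma$, this is at most $\gamma d|K|/2$, and (\ref{eq-host}) follows. Otherwise $\eta d|K|<1$, and (\ref{eq-host}) follows from $2$-connectivity.

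We may assume $2\leq|U|\leq n$. Let $K=V\sm U$. For $f\colon V\to\mathbb{R}$, let $\mathcal{E}(f)$ be the sum of $(f(x)-f(y))^2$ over the edges $xy$ that meet $K$. For $u\in U$, let $h_u$ be the function that equals $1$ at $u$, vanishes on $U\sm\{u\}$, and is harmonic on $K$. These functions are non-negative and sum to $1$.

Let $R$ denote effective resistance in $G_0$. Eliminating $K$ (taking the Schur complement of the Laplacian) gives a network on $U$ with the same effective resistances. It consists of $G_0[U]$ and additional conductances $c_{uw}\geq0$ with $\sum_{w\neq u}c_{uw}=\mathcal{E}(h_u)$. An edge $uw$ lies in $B$ with probability $R(u,w)$. Hence, by Foster's theorem for the network on $U$, the expected number of components of $B[U]$ exceeds $1$ by
\begin{equation}\label{eq-foster}
|U|-1-\sum_{uw\in G_0[U]}R(u,w)=\sum_{\{u,w\}\su U}c_{uw}R(u,w)\geq\frac{1}{2d}\sum_{u\in U}\mathcal{E}(h_u),
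\end{equation}
where we used $R(u,w)\geq 1/d$.

The sets $K_u=\{w\in K\mid h_u(w)>1/2\}$ are disjoint, so there is $u_0\in U$ such that $|K_u|\leq n/2$ for all $u\neq u_0$. Fix $u\neq u_0$ and let $f=\max\{2h_u-1,0\}$. On $V\sm\{u\}$, this function is supported on $K_u$. Applying (\ref{eq-host}) to its level sets, and then Cauchy--Schwarz, gives
\[\eta d\sum_{w\in K}f(w)^2\leq\sum_{xy\in G_0-u}|f(x)^2-f(y)^2|\leq\Big(\sum_{xy\in G_0-u}(f(x)-f(y))^2\Big)^{1/2}\Big(2d\sum_{w\in K}f(w)^2\Big)^{1/2}.\]
Since $(\eta^2/2)x^2+(1-x)^2\geq\eta^2/3$ for all real $x$, it follows that
\[4\mathcal{E}(h_u)\geq\mathcal{E}(f)\geq\frac{\eta^2d}{2}\sum_{w\in K}f(w)^2+\sum_{w\in K,\,w\sim u}(1-f(w))^2\geq\frac{\eta^2}{3}\,e(\{u\},K).\]
By (\ref{eq-host}) we have $e(U\sm\{u_0\},K)\geq\eta d\mu(U)$. So the right side of (\ref{eq-foster}) is at least $\eta^3\mu(U)/24=\gamma^6\mu(U)/1536$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-random} assuming Theorem \ref{thm-main}]
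Put $\gamma=n^{-1/3000}$ and $D=n^{1/400}$. The uniform spanning tree is a determinantal process \cite{burton-pemantle}, so the number of its edges in a fixed edge set is distributed as a sum of independent Bernoulli variables \cite{hkpv}. For the set of edges inside $U$, this number never exceeds $|U|-1$, so we can take exactly $|U|-1$ such variables. Passing to their complements shows that $\df(U)$ is also distributed as a sum of independent Bernoulli variables.

By Lemma \ref{lem-ust}, the mean of $\df(U)$ is at least $n^{1-1/500}\mu(U)/1536\geq 2n\mu(U)/D$. By the Chernoff bound, $\df(U)<n\mu(U)/D$ has probability at most $\exp(-n\mu(U)/(4D))$. There are at most $2(n+1)^{k+1}$ sets with $\mu(U)=k$, so with probability $1-o(1)$ this happens for no $U$.

By Cheeger's inequality, the smallest positive Laplacian eigenvalue of $G_0$ is at least $\gamma^2d/2$. So all effective resistances are at most $4/(\gamma^2d)$, and each vertex has expected degree at most $4/\gamma^2=4n^{1/1500}$ in $B_i$. This degree exceeds $D$ with probability at most $2^{-D}$. Thus the family is $D$-expanding with probability $1-o(1)$.
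\end{proof}

The proof of Theorem \ref{thm-main} uses two auxiliary lemmas. The first holds for all matroids. We prove it in Section \ref{sect-topology}, adapting the use of chessboard complexes in the colored Tverberg theorem of Blagojevi\'c, Matschke and Ziegler \cite{bmz} (see also \cite{vrecica-zivaljevic}).

\begin{lemma}\label{lem-topological}
Let $p$ be a prime, and let $M$ be a loopless matroid of rank $r\geq1$ with $pr$ elements. Suppose that $|F|<p\rk(F)$ for every flat $F$ with $0<\rk(F)<r$. Let the elements be divided into classes of size at most $p-1$. Then they can be partitioned into $p$ bases, each containing at most one element from every class.
\end{lemma}

The second is Montgomery's robustly matchable bipartite graph.

\begin{lemma}[{\cite[Lemma 10.7]{montgomery}}]\label{lem-template}
For every sufficiently large integer $t$, there is a bipartite graph of maximum degree at most $100$ with vertex classes $N_0$ and $N_1\cup N_2$, where $N_1\cap N_2=\varnothing$, $|N_0|=3t$ and $|N_1|=|N_2|=2t$, that has the following property. For every $N'\su N_2$ of size $t$, there is a perfect matching between $N_0$ and $N_1\cup N'$.
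\end{lemma}

\section{Proof strategy for Theorem \ref{thm-main}}\label{sect-strategy}

Until the end of Section \ref{sect-cover}, let $n$ be sufficiently large and put
\[D=n^{1/400},\qquad \theta=n^{-1/8}=D^{-50},\qquad m=\lfloor\sqrt n\rfloor.\]
Fix a $D$-expanding family $B_1,\dots,B_n$ on $V$, and let $G$ be the multigraph on $V$ with edge set $E=B_1\cup\dots\cup B_n$. We identify spanning subgraphs of $G$ with their edge sets. The edges of $B_i$ have \emph{color} $i$, and a set of edges is \emph{rainbow} if its colors are distinct. So the transversal spanning trees are the rainbow ones. We will often use that each color has at most $D$ edges at any vertex.

We begin by setting aside some sparse subgraphs that resemble $G$.

\begin{definition}
For $\rho\in\{\theta,1\}$, a subgraph $H\su E$ is \emph{$\rho$-typical} if the following hold.
\begin{itemize}
\item[(T1)] $H$ has between $\rho n/2$ and $2\rho n$ edges of each color, and maximum degree at most $2\rho Dn$.
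\item[(T2)] For all $v\in V$ and $K\su V\sm\{v\}$ with $|K|\leq 2n/3$, at least $\rho n|K|/(4D)$ edges of $H$ join $K$ to $V\sm(K\cup\{v\})$.
\item[(T3)] For every partition of $V$ into at least $t+1$ non-empty parts and every set $I$ of colors with $\rho t|I|\geq 20n\log n$, at least $\rho t|I|/2$ edges of $H$ with colors in $I$ join different parts.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem-typical}
The graph $G$ is $1$-typical, and it has $27$ edge-disjoint $\theta$-typical subgraphs.
\end{lemma}

\begin{proof}
Properties (T1) and (T3) are clear for $G$, since every spanning tree has at least $t$ edges between the parts. For (T2), let $K\neq\varnothing$. Every component of $B_i[V\sm K]$ that does not contain $v$ sends an edge of $B_i$ to $K$. So the number of edges in question is at least $\df(V\sm K)\geq n|K|/(2D)$.

Now put each edge independently into at most one of $27$ subgraphs, choosing each subgraph with probability $\theta$. By the Chernoff bound, (T1) holds with probability $1-o(1)$. A given instance of (T2) fails with probability at most $\exp(-\theta n|K|/(16D))$, and there are at most $(n+1)^{k+1}$ instances with $|K|=k$. A given instance of (T3) fails with probability at most $n^{-5n/2}$, and there are at most $n2^n(n+1)^{n+1}$ instances. A union bound finishes the proof.
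\end{proof}

Fix such subgraphs $W_1,\dots,W_{27}$, and let $W=W_1\cup W_2\cup W_3$. Call a set of edges \emph{thin} if it has at most $n/D^9$ edges of each color and at most $n/D^9$ edges at each vertex. The first proposition provides an absorber $A$, which can give away any $m$ edges of each color from $W$. The second shows that some such choice of edges completes the rest of $G$.

\begin{proposition}\label{prop-absorber}
There are a thin set $A$ with $W\su A\su E$ and an integer $q$ such that $n-q-m$ is prime and the following holds. For every $Y\su W$ with exactly $m$ edges of each color, $A\sm Y$ can be partitioned into $q$ rainbow spanning trees.
\end{proposition}

\begin{proposition}\label{prop-cover}
Let $p$ be a prime, and let $A$ be a thin set with $W\su A\su E$ that has exactly $n-p$ edges of each color. Then there is $Y\su W$ such that $(E\sm A)\cup Y$ can be partitioned into $p+m$ rainbow spanning trees.
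\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $A$ and $q$ from Proposition \ref{prop-absorber}, and let $p=n-q-m$. Then $A$ has $q+m=n-p$ edges of each color. Take $Y$ from Proposition \ref{prop-cover}. It has exactly $m$ edges of each color, since $E\sm A$ has $p$ and $(E\sm A)\cup Y$ has $p+m$. The partitions of $A\sm Y$ and $(E\sm A)\cup Y$ together give $n$ rainbow spanning trees.
\end{proof}

Here is the idea behind Proposition \ref{prop-cover}. The color classes of $E\sm A$ have size $p$, which is one more than Lemma \ref{lem-topological} allows. So we ignore the color of one edge in each class. The lemma then partitions $E\sm A$ into spanning trees that are rainbow apart from these $n$ edges. We remove each of these defects with at most three edges from $W$. The $O(n)$ edges displaced in the process are finally placed in $m$ further trees.

\section{Lemmas for typical subgraphs}\label{sect-typical}

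In this section, $\rho\in\{\theta,1\}$ and $\lambda=\rho n/(32D)$. It is well known that a damaged expander can be pruned to an expander. We need a version in which the expansion also survives the removal of any one vertex.

\begin{lemma}\label{lem-prune}
Let $H$ be $\rho$-typical, let $F\su E$ have maximum degree at most $4\lambda$, and let $J\su E$ satisfy $|J|\leq\lambda n/15$. Then there is $V'\su V$ with $|V\sm V'|\leq|J|/\lambda$ such that the graph $H'=(H\sm(F\cup J))[V']$ satisfies
\begin{equation}\label{eq-robust}
e(K,V'\sm(K\cup\{v\}))\geq\lambda|K|\qquad\text{for all $v\in V$ and all $K\su V'\sm\{v\}$ with $|K|\leq 3n/5$.}
\end{equation}
\end{lemma}

\begin{proof}
Consider systems of disjoint vertex sets $Z_1,\dots,Z_k$ whose union $Z$ has size at most $2n/3$, together with vertices $v_1,\dots,v_k\in V\sm Z$, not necessarily distinct. An edge \emph{escapes} if for some $i$ it joins $Z_i$ to $V\sm(Z_i\cup\{v_i\})$. Call the system \emph{weak} if at most $\lambda|Z|$ edges of $H\sm(F\cup J)$ escape.

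By (T2), at least $8\lambda|Z_i|-4\lambda|Z_i|$ edges of $H\sm F$ escape from $Z_i$. An edge escapes from at most two of the sets, so at least $2\lambda|Z|$ edges of $H\sm F$ escape. Hence every weak system has $|Z|\leq|J|/\lambda\leq n/15$.

The empty system is weak. Take a weak system with $|Z|$ maximum, and let $V'=V\sm Z$. Suppose that $K$ and $v$ violate (\ref{eq-robust}). We may assume $v\in V'$, since otherwise we can replace $v$ by any vertex of $V'\sm K$. Merge $K$ with all the sets $Z_i$ for which $v_i\in K$, and assign the vertex $v$ to the merged set. This is again a system, as $|Z\cup K|\leq n/15+3n/5=2n/3$. An edge that escapes in the new system but not in the old one must join $K$ to $V'\sm(K\cup\{v\})$. So the new system is weak, contradicting maximality.
\end{proof}

\begin{lemma}\label{lem-path}
Let $H''$ be a subgraph of $G$ on a vertex set $V''$ in which $e(K,V''\sm K)\geq\lambda|K|/4$ for all $K\su V''$ with $|K|\leq|V''|/2$. Let $C$ be a set of at most $\lambda/(16D)$ colors. Then any two vertices of $V''$ are joined by a rainbow path in $H''$ that has at most $D^3/\rho$ edges and no color in $C$.
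\end{lemma}

\begin{proof}
Let $u$ and $w$ be the two vertices. Starting from $K=\{u\}$, we repeatedly select a new color outside $C$ and add to $K$ all its neighbors in that color. Suppose that $|K|\leq|V''|/2$ and that at most $D^3/\rho\leq\lambda/(16D)$ colors have been selected. These colors and those in $C$ account for at most $\lambda|K|/8$ edges leaving $K$. So some other color has at least $\lambda|K|/(8n)$ edges leaving $K$, and they reach at least $\lambda|K|/(8nD)=\rho|K|/(256D^2)$ vertices. After $O(D^2\rho^{-1}\log n)\leq D^3/(2\rho)$ steps, we have $|K|>|V''|/2$.

Repeat this from $w$, continuing to select new colors. The two resulting sets have a common vertex. The paths to it from $u$ and from $w$ together use each selected color at most once, so their union contains the required path.
\end{proof}

The next lemma combines random sampling with Rado's theorem, an idea used by Dong and Geelen \cite{dong-geelen}.

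\begin{lemma}\label{lem-complete}
Let $H$ be $\rho$-typical, and let $F\su E$ have at most $\rho^2n/D^4$ edges of each color and at each vertex. Let $\Gamma\su E$ be a rainbow forest with at most $\rho n/D^3$ edges. Then there is a rainbow spanning tree $T\supseteq\Gamma$ such that $T\sm\Gamma$ is contained in $H\sm F$ and has maximum degree at most $4D^5/\rho$.
\end{lemma}

\begin{proof}
Let $S$ contain each edge of $H\sm F$ independently with probability $D^4/(\rho^2n)$. By (T1) and the Chernoff bound, $S$ has maximum degree at most $4D^5/\rho$ with probability $1-o(1)$.

For a non-empty set $I$ of colors that do not appear in $\Gamma$, let $S_I$ consist of the edges of $S$ with colors in $I$, and put $t=n+1-|\Gamma|-|I|\geq1$. By Rado's theorem \cite{rado} in the graphic matroid with $\Gamma$ contracted, we can extend $\Gamma$ to a rainbow spanning tree using edges of $S$, unless for some $I$ the graph $\Gamma\cup S_I$ has at least $t+1$ components. We show that this has probability $o(1)$.

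First consider sets $I$ with $t\leq\rho n/D^3$. If there are at least $t+1$ components, then some union $K$ of components satisfies $t/2\leq|K|\leq(n+1)/2$. There are $|\Gamma|+t-1\leq2\rho n/D^3$ colors outside $I$. So by (T2), the number of edges of $H\sm F$ that leave $K$ and have colors in $I$ is at least
\[\Big(\frac{\rho n}{4D}-\frac{2\rho n}{D^2}-\frac{\rho^2n}{D^4}\Big)|K|\geq\frac{\rho n|K|}{8D}.\]
The probability that $S$ misses them all is at most $\exp(-D^3|K|/8)$. The set $I$ is determined by the $t-1<2|K|$ colors that appear in neither $I$ nor $\Gamma$. So there are at most $(n+1)^{3k}$ pairs $(K,I)$ with $|K|=k$, and the total probability is $o(1)$.

Now consider sets $I$ with $t>\rho n/D^3$, and put $k=|I|$. If there are at least $t+1$ components, then they are also the components of a graph obtained by adding fewer than $k$ edges to $\Gamma$. For each $k$, there are at most $n^{3k}$ choices for $I$ and such a partition of $V$. Fix one of them. We claim that at least $\rho tk/4$ edges of $H$ with colors in $I$ join different parts. If $\rho tk\geq20n\log n$, this follows from (T3). Otherwise $k\leq20D^3\rho^{-2}\log n$. Then any forest has at most $|\Gamma|+k\leq\rho n/4$ edges inside the parts, and the claim follows from (T1).

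After removing $F$, at least $\rho^2nk/(8D^3)$ of these edges remain. The probability that $S$ misses them all is at most $\exp(-Dk/8)$, so again the total probability is $o(1)$.
\end{proof}

\section{Finding the absorber: proof of Proposition \ref{prop-absorber}}\label{sect-absorber}

We build rainbow spanning trees in which many edges can be exchanged independently for other edges of the same color, and link these exchanges by Lemma \ref{lem-template}. Glock, K\"uhn, Montgomery and Osthus \cite{gkmo} used robustly matchable graphs in a related way for rainbow spanning trees in complete graphs. In this section, the lemmas of Section \ref{sect-typical} are applied with $\rho=1$, $H=E$ and $\lambda=n/(32D)$.

\begin{definition}
A \emph{switch} of color $i$ consists of two vertex-disjoint trees in $G$ (possibly single vertices) and a non-empty set of edges of color $i$, called its \emph{options}, each of which joins the two trees. We require that the two trees have at most $D^7$ vertices in total, and that their union, the \emph{forest} of the switch, is rainbow and avoids color $i$.
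\end{definition}

\begin{lemma}\label{lem-switch}
Let $F$ be thin, and let $H'$ be a subgraph of $G$ on $V'\su V$ that satisfies (\ref{eq-robust}). In each of the following cases, there is a switch of color $i$ whose forest is a subgraph of $H'$.
\begin{itemize}
\item[(a)] The options are two prescribed edges of color $i$, with all their ends in $V'$.
\item[(b)] We have $|V\sm V'|\leq n/D^{10}$, the number $k\leq100$ of options is prescribed, and the options are required to lie outside $F$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{eq-robust}), Lemma \ref{lem-path} applies to $H'$ and to $H'-v$ for every $v\in V'$. Whenever we apply it, we forbid the color $i$ and all colors used so far. There will be at most $D^7\leq\lambda/(16D)$ of these.

(a) Let the two edges be $ab$ and $cd$. Take a path $P$ from $a$ to $c$ in $H'$. For each vertex $v$ of $P$, take a path in $H'-v$ from a vertex of $\{a,b\}\sm\{v\}$ to a vertex of $\{c,d\}\sm\{v\}$. The union of these paths is rainbow and has at most $(D^3+2)(D^3+1)\leq D^7$ vertices. No single vertex meets all of its paths from $\{a,b\}$ to $\{c,d\}$. By Menger's theorem it contains two vertex-disjoint such paths, and these are the trees of the switch.

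(b) At least $n-2n/D^9$ edges of $B_i\sm F$ have both ends in $V'$. Among these edges we can greedily find $k$ vertex-disjoint trees $R_1,\dots,R_k$, each with $\lfloor D^6\rfloor+1$ vertices. Indeed, at every step at least $n-3n/D^9$ of the edges avoid the previous trees. They form a forest on $V$ with at most $3n/D^9+1$ components, so some component has at least $D^9/4$ vertices.

By Lemma \ref{lem-path}, there is a rainbow tree in $H'$ that avoids color $i$ and meets every $R_j$, and whose vertex set $P$ has size at most $100D^3$. Counting edges in $H'$, choose $Z\su V'\sm P$ with $|Z|\leq3n/5$ to minimize
\[\varphi(Z)=e(Z,V'\sm(P\cup Z))-\lambda|Z|/4,\]
and put $V''=V'\sm(P\cup Z)$. Since $\varphi(Z)\leq\varphi(\varnothing)=0$, we obtain from (\ref{eq-robust}) that $3\lambda|Z|/4\leq e(Z,P)\leq Dn|P|$. Hence $|Z|\leq43D^2|P|$ and $|P\cup Z|\leq D^6$.

For non-empty $K\su Z$, the inequality $\varphi(Z\sm K)\geq\varphi(Z)$ says that $e(K,V'')\leq e(K,Z\sm K)+\lambda|K|/4$. Together with (\ref{eq-robust}), this gives
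\[e(K,(P\cup Z)\sm K)\geq3\lambda|K|/8>D(D^6+1)|K|.\]
So these edges have more than $D^6+1$ colors. Taking $K$ to be the part of $Z$ not yet reached, we can extend our tree one vertex at a time to a rainbow tree on $P\cup Z$ that avoids color $i$. This is the first tree of the switch.

Each $R_j$ meets $P$ and has more than $D^6$ vertices, so it has an edge from $P\cup Z$ to $V''$. These $k$ edges are the options. For $K\su V''$ with $|K|\leq|V''|/2$, the inequality $\varphi(Z\cup K)\geq\varphi(Z)$ gives $e(K,V''\sm K)\geq\lambda|K|/4$. So Lemma \ref{lem-path} applies to $H'[V'']$. It lets us connect the ends of the options in $V''$ by a rainbow tree with at most $100D^3$ vertices and with new colors. This is the second tree.
\end{proof}

The \emph{colors used} by a switch are its own color and those of its forest, so there are at most $D^7$ of them. Let $k_0=\lfloor n/D^{20}\rfloor$. Consider at most $k_0$ vertex-disjoint switches that use disjoint sets of colors. Their forests, together with one option from each switch, form a rainbow forest with at most $k_0D^7\leq n/D^3$ edges. Given a thin set $F$, Lemma \ref{lem-complete} completes this forest to a rainbow spanning tree by adding edges outside $F$, at most $4D^5$ of them at each vertex.

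We call the switches together with the added edges a \emph{frame}. The forest edges and the added edges are its \emph{fixed edges}. All options of a switch join the same two trees. So the fixed edges of a frame, together with \emph{any} choice of one option from each of its switches, form a rainbow spanning tree.

\begin{proof}[Proof of Proposition \ref{prop-absorber}]
For each color $i$, take the graph from Lemma \ref{lem-template} with $t=|W\cap B_i|-m\leq6\theta n$. Identify $N_1$ with $2t$ edges of color $i$ in $W_4\cup\dots\cup W_{27}$, which exist by (T1). Identify a subset of $N_2$ with $W\cap B_i$, and delete the rest of $N_2$. We call the edges of $G$ involved in these identifications \emph{template edges}, and the at most $18\theta n$ vertices of $N_0$ the \emph{slots} of color $i$. The lemma gives the following property.
\begin{itemize}
\item[($*$)] For every $Y\su W$ with $m$ edges of each color, there is a perfect matching between the slots and the template edges outside $Y$.
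\end{itemize}
In particular, each slot has between $1$ and $100$ neighbors.

We now construct at most $2\theta nD^{32}$ frames, one after another. At any time, let $F$ consist of the template edges and of the fixed edges and options of all finished frames. The template edges contribute at most $54\theta Dn$ edges at each vertex and of each color. A frame contributes at most $2D^7$ edges at each vertex and at most $100$ edges of each color. Since $5\theta nD^{39}\leq n/D^9$, the set $F$ is always thin.

The switches of a frame are also chosen one at a time. Before choosing a switch, let $J$ consist of all edges that meet a previous switch of the frame or have a color used by one. If there are $k<k_0$ previous switches, then $|J|\leq kD^7(D+1)n$. So Lemma \ref{lem-prune} gives $V'$ and $H'$ with
\begin{equation}\label{eq-pruned}
|V\sm V'|\leq64kD^9.
\end{equation}
By (\ref{eq-robust}), $H'$ has no isolated vertices, so $V'$ avoids the previous switches.

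\medskip\noindent\textit{First stage.} For each slot we construct a switch of the same color, with one new option for each neighbor of the slot. Divide the colors into at most $2D^{20}$ groups of size at most $k_0$. We can then divide the slots into at most $36\theta nD^{20}$ batches, each consisting of at most $k_0$ slots of distinct colors. We build one frame for each batch. In this stage we also add to $J$ the at most $k_0n$ edges whose colors occur in the batch, which still leaves $|V\sm V'|\leq65k_0D^9\leq n/D^{10}$. So Lemma \ref{lem-switch}(b) provides each switch in turn.

Pair the options of the switch of each slot bijectively with the neighbors of that slot. Call each resulting pair $\{y,e\}$, where $y$ is an option and $e$ is a template edge, a \emph{request}. Its two edges have the same color. There are at most $1800\theta n$ requests of each color. The number of requests with an edge at a given vertex is at most $100\cdot36\theta nD^{20}+100\cdot54\theta Dn$. Both bounds are at most $\ell=\theta nD^{21}$.

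\medskip\noindent\textit{Second stage.} For each request we construct a switch whose options are the two edges of the request. Suppose that $r\geq1$ requests remain when we start a frame, and that $k$ switches have been put into this frame. By (\ref{eq-pruned}), at most $(64kD^9+kD^7)\ell\leq kD^{10}\ell$ requests meet $V\sm V'$ or have a color already used in the frame. So as long as $k<r/(D^{10}\ell)$, we can apply Lemma \ref{lem-switch}(a) to another remaining request. We finish the frame when it has $\lceil r/(D^{10}\ell)\rceil$ switches. This number is at most $k_0$, because $r\leq1800\theta n^2$.

Each frame deals with at least a $1/(D^{10}\ell)$-fraction of the remaining requests. So this stage ends after at most $3D^{10}\ell\log n\leq\theta nD^{32}$ frames.

\medskip\noindent\textit{Third stage.} For large $x$ there is a prime in $[x-x^{0.525},x]$, by \cite{bhp}. So by adding at most $n^{0.525}$ frames without switches, we can arrange that the total number $q$ of frames makes $n-q-m$ prime. Note that $q\leq2\theta nD^{32}$, as promised.

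\medskip
Let $A$ be the final set $F$. It is the disjoint union of the template edges, the options from the first stage, and the fixed edges of the $q$ frames. Given $Y$, take a matching as in ($*$). Consider a slot with requests $\{y_1,e_1\},\dots,\{y_k,e_k\}$, and suppose that it is matched to $e_j$. Select $y_j$ in the switch of the slot and $e_j$ in the switch of $\{y_j,e_j\}$. For each $h\neq j$, select $y_h$ in the switch of $\{y_h,e_h\}$. Then every option from the first stage and every template edge outside $Y$ is selected exactly once, and no edge of $Y$ is selected. So the $q$ resulting rainbow spanning trees partition $A\sm Y$.
\end{proof}

\section{Covering the remaining edges: proof of Proposition \ref{prop-cover}}\label{sect-cover}

Let $A$ and $p$ be as in Proposition \ref{prop-cover}, so that $n-p\leq n/D^9$. In this section, the lemmas of Section \ref{sect-typical} are applied with $\rho=\theta$ and $\lambda=\theta n/(32D)=D^{349}/32$. Put $b=\lceil4n/m\rceil$, so that $4\sqrt n\leq b\leq5\sqrt n$. We first choose the edges whose colors will be ignored.

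\begin{lemma}\label{lem-X}
There are edges $x_i\in B_i\sm A$ and pairwise disjoint rainbow sets $P_i\su W_1$, for $i=1,\dots,n$, with the following properties. Each $P_i$ is a union of $10b$ edge-disjoint paths between the ends of $x_i$, and the set $X=\{x_1,\dots,x_n\}$ can be partitioned into $m$ forests with at most $b$ edges each.
\end{lemma}

\begin{proof}
We choose $x_i$ and $P_i$ in order, keeping $|P_i|\leq10bD^3/\theta\leq D^{254}$, and put $x_i$ into the forest whose index is congruent to $i$ modulo $m$. Apply Lemma \ref{lem-prune} to $W_1$ with $F=\varnothing$ and $J=P_1\cup\dots\cup P_{i-1}$. This gives $V'$ and $H'$ with $|V\sm V'|\leq32D^{305}$. At most $n/D^9+32D^{306}+b<n$ edges of $B_i$ lie in $A$, meet $V\sm V'$, or close a cycle in the relevant forest. Let $x_i$ be any other edge of $B_i$. Since $D^{254}\leq\lambda/(16D)$, we can apply Lemma \ref{lem-path} to $H'$ repeatedly to get $10b$ paths between the ends of $x_i$ with disjoint sets of colors.
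\end{proof}

\begin{lemma}\label{lem-near}
The set $E\sm A$ can be partitioned into spanning trees $T_1,\dots,T_p$ such that each $T_j\sm X$ is rainbow and $|T_j\cap X|\leq2$.
\end{lemma}

\begin{proof}
Let $U\su V$ with $2\leq|U|\leq n$, and let $e_A(U)$ be the number of edges of $A$ inside $U$. The number of edges of $E\sm A$ inside $U$ falls short of $p(|U|-1)$ by
\[\df(U)+e_A(U)-(n-p)(|U|-1)\geq\Big(\frac nD-\frac n{D^9}\Big)\mu(U)>0.\]
If $\mu(U)=|U|-1$, the first inequality follows from $n-p\leq n/D^9$. If $\mu(U)=|V\sm U|$, it follows from $e_A(U)\geq(n-p)n-|V\sm U|\,n/D^9$.

As $|E\sm A|=pn$, summing over components shows that $E\sm A$ is connected and that its graphic matroid satisfies the condition on flats in Lemma \ref{lem-topological}. Apply that lemma, taking as classes the sets $B_i\sm(A\cup\{x_i\})$, which have size $p-1$, and two sets of size at most $\lceil n/2\rceil$ that partition $X$.
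\end{proof}

We now remove the edges of $X$ from these trees. This is done by short alternating sequences of exchanges, of the kind used in matroid intersection and in \cite{bucic-et-al}.

\begin{proof}[Proof of Proposition \ref{prop-cover}]
We maintain spanning trees $T_1,\dots,T_p$, rainbow forests $\Gamma_1,\dots,\Gamma_m$ with at most $b$ edges each, and a set $Y\su W_1\cup W_2$, such that
\begin{itemize}
\item[(i)] each $T_j\sm X$ is rainbow and $|T_j\cap X|\leq2$, and
\item[(ii)] the sets $T_1\sm X,\dots,T_p\sm X,\Gamma_1,\dots,\Gamma_m$ partition $(E\sm A)\cup Y$.
\end{itemize}
These conditions imply that $Y$ has at most $m$ edges of each color. Initially the trees come from Lemma \ref{lem-near}, the forests come from Lemma \ref{lem-X}, and $Y=\varnothing$.

For $i=1,\dots,n$ in turn, we will remove $x_i$ from the tree containing it. This step adds at most three edges from $P_i\cup W_2$ to $Y$, and at most two edges to the forests. So we always have $|Y|\leq3n$, and the forests have at most $3n$ edges in total. Moreover, $P_i$ is disjoint from $Y$ at the start of step $i$.

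Consider step $i$. Let $T$ be the tree containing $x_i$, and let $\alpha$ be a color missing from $T\sm X$. For an edge $y$, let $T(y)$ denote the path in $T$ between its ends. At most $3m/4$ of the forests have $b$ edges, so we can pick two distinct forests $\Gamma$ and $\Gamma'$ with fewer than $b$ edges. Call $z\in T\sm X$ \emph{free} if both $\Gamma\cup\{z\}$ and $\Gamma'\cup\{z\}$ are rainbow forests. Since $T\sm X$ is a rainbow forest, all but at most $4b+2$ edges of $T$ are free, and all but at most $4b+2$ colors appear on free edges.

Each of the $10b$ paths in $P_i$ has an edge between the two components of $T-x_i$, and these edges have distinct colors. So there is a set $Z$ of $5b$ free edges such that each $z\in Z$ has the color of some $y\in P_i$ with $x_i\in T(y)$.

The edges of color $\alpha$ in $W_2\sm Y$ form a forest with at least $\theta n/2-m$ edges. The union of their paths in $T$ has at least as many edges, so it contains at least $\theta n/4$ free edges. Let $I$ be the set of colors of these free edges. Apply (T3) for $W_2$ to $I$ and the $5b+1$ components of $T\sm Z$. Since $\theta\cdot5b\cdot|I|\geq5n^{5/4}$, more than $3n$ edges of $W_2$ with colors in $I$ join different components. One of them, say $y_2$, lies outside $Y$, and $T(y_2)$ contains some $z_2\in Z$.

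By the definitions of $I$ and $Z$, we therefore have a sequence $y_1,z_1,\dots,y_k,z_k$ with $k=3$ and the following properties:
\begin{itemize}
\item each $y_j$ lies in $(P_i\cup W_2)\sm Y$, and $z_j\in T(y_j)$;
\item $z_1,\dots,z_{k-1}$ are free, and $z_k=x_i$;
\item $y_1$ has color $\alpha$, and $y_{j+1}$ has the color of $z_j$ for $j<k$.
\end{itemize}
Take a shortest sequence with these properties. Then $z_j\notin T(y_h)$ for $h<j$, since otherwise we could delete $z_h,y_{h+1},\dots,y_j$. In particular the $z_j$ are distinct. Replace $z_j$ by $y_j$ for $j=k,k-1,\dots,1$. At each replacement the path $T(y_j)$ is still intact, so the result is a spanning tree, and it satisfies (i). Add $y_1,\dots,y_k$ to $Y$, and add the at most two edges $z_1,\dots,z_{k-1}$ to $\Gamma$ and $\Gamma'$, at most one to each. This preserves (ii) and completes the step.

After $n$ steps, $T_1,\dots,T_p$ are rainbow spanning trees. Finally, extend $\Gamma_1,\dots,\Gamma_m$ in turn to rainbow spanning trees by Lemma \ref{lem-complete}, taking $H=W_3$ and letting $F$ be the set of edges of $W_3$ used so far. The lemma applies because $b\leq\theta n/D^3$, and because $F$ has at most $4mD^5/\theta\leq4D^{255}\leq\theta^2n/D^4$ edges at each vertex and of each color. After adding the edges used from $W_3$ to $Y$, we have partitioned $(E\sm A)\cup Y$ into $p+m$ rainbow spanning trees.
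\end{proof}

\section{Proof of Lemma \ref{lem-topological}}\label{sect-topology}

All chain complexes in this section are augmented simplicial chain complexes over $\F_p$. A map between them is \emph{admissible} if it is a $\Z_p$-equivariant chain map that is the identity on $\F_p$ in dimension $-1$. The last part of the proof is the chain-level form of Dold's theorem \cite{dold}, which we include for completeness.

\begin{proof}[Proof of Lemma \ref{lem-topological}]
Put $N=pr$. Let $\mathcal{K}$ be the simplicial complex whose vertices are the pairs $(e,j)$, with $e$ an element of $M$ and $j\in\Z_p$, and whose faces are as follows. A set $\sigma$ of vertices is a face if the sets $T_j=\{e\mid(e,j)\in\sigma\}$ are pairwise disjoint and each of them has at most one element from every class. The group $\Z_p$ acts by translating $j$. If all the $T_j$ are spanning for some face, then they partition the $pr$ elements into bases and we are done. So suppose there is no such face.

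\medskip\noindent\textit{A map from $\mathcal{K}$ to a free complex of dimension at most $N-2$.} Let $Q$ be the poset of non-constant $p$-tuples of flats of $M$, ordered by inclusion in each coordinate, and let $\Delta(Q)$ be its order complex. The sum of the ranks of such a tuple lies between $1$ and $N-1$, so $\Delta(Q)$ has dimension at most $N-2$. As $p$ is prime, cyclic shifts act freely on $Q$, and hence on its chains. So the chain groups of $\Delta(Q)$ in non-negative dimensions are free $\F_p[\Z_p]$-modules.

Send each non-empty face of $\mathcal{K}$ to the tuple of closures $(\cl T_j)_{j\in\Z_p}$. This tuple is not constant. Indeed, if all the closures were equal to $F$, then $0<\rk(F)<r$ and $|F|\geq\sum_j|T_j|\geq p\rk(F)$, contrary to the hypothesis. The map is equivariant and order-preserving. Composing with barycentric subdivision, we obtain an admissible map $C_*(\mathcal{K})\to C_*(\Delta(Q))$.

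\medskip\noindent\textit{A map to $\mathcal{K}$ from a complex with no homology below dimension $N-1$.} The complex $\mathcal{K}$ is the join of its restrictions to the classes. The restriction to a class of size $s$ is a chessboard complex, whose faces are the matchings between the class and $\Z_p$. Let $\Sigma_s$ be the complex of subsets of $\Z_p$ of size at most $s$. Map its oriented simplices to chains of the chessboard complex by
\[[j_1,\dots,j_k]\longmapsto\frac{1}{s(s-1)\dotsm(s-k+1)}\sum_{e_1,\dots,e_k}[(e_1,j_1),\dots,(e_k,j_k)],\]
where the sum is over all sequences of $k$ distinct elements of the class. The denominator is invertible because $s\leq p-1$. Deleting a fixed position from these sequences produces each sequence of length $k-1$ exactly $s-k+1$ times. So the map commutes with the boundary, and it is admissible.

Let $\Sigma$ be the join of the complexes $\Sigma_s$ over all classes. Taking tensor products gives an admissible map $C_*(\Sigma)\to C_*(\mathcal{K})$. Each $\Sigma_s$ is a skeleton of a simplex and has reduced homology only in dimension $s-1$. By the K\"unneth formula, the reduced homology of $\Sigma$ vanishes in all dimensions up to $N-2$.

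\medskip\noindent\textit{The contradiction.} Let $g$ generate $\Z_p$. Put $\tau_k=g-1$ for odd $k$, and $\tau_k=1+g+\dots+g^{p-1}$ for even $k$. Then $\tau_{k+1}\tau_k=0$, and in a free $\F_p[\Z_p]$-module the kernel of $\tau_{k+1}$ equals the image of $\tau_k$. By the vanishing of homology, we can successively choose chains $c_k\in C_k(\Sigma)$ for $0\leq k\leq N-1$ with $\partial c_0=1$ and $\partial c_k=\tau_kc_{k-1}$. Their images $c_k'$ in $C_*(\Delta(Q))$ satisfy the same equations.

We show by downward induction that $c_k'=\partial a+\tau_ka'$ for some chains $a$ and $a'$. This holds for $k=N-1$, because $c'_{N-1}=0$. If $c'_{k+1}=\partial a+\tau_{k+1}a'$ with $k\geq0$, then taking boundaries gives $\tau_{k+1}(c_k'-\partial a')=0$. So $c_k'-\partial a'$ lies in the image of $\tau_k$, as required. For $k=0$ we conclude that $1=\partial c_0'=\tau_0\,\partial a'=p\,\partial a'=0$ in $\F_p$, a contradiction.
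\end{proof}

\section{Concluding remarks}\label{sect-concluding}

The graphic case of Conjecture \ref{conj-rota} remains open for families that are not expanding. The degree bound in Definition \ref{def-expanding} lets us choose many vertex-disjoint switches, and it prevents a few colors from supplying all the expansion of a set. It would be desirable to remove it.

The lower bound on $\df(U)$ plays a more essential role in our argument. If $\df(U)=0$, then every tree in a partition of $E$ into spanning trees is connected on $U$. Hence no absorber of our kind can trade an edge inside $U$ for an edge outside $U$. Poorly expanding families seem to call for switches that exchange edges of different colors. A natural next step would be to drop the factor $\mu(U)$.

\begin{problem}
Fix $D$. Prove Conjecture \ref{conj-rota} for large $n$ and spanning trees of maximum degree at most $D$, assuming only that $\df(U)\geq n/D$ whenever $2\leq|U|\leq n$.
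\end{problem}

Likewise, our results do not answer Sauermann's question for host graphs with poor expansion, such as the two-dimensional torus.

Finally, Lemma \ref{lem-topological} is valid in every matroid, and the exchanges in Section \ref{sect-cover} make sense in every matroid. Our switches, on the other hand, rely on short circuits, which a general matroid need not have. Finding a substitute appears to be the main difficulty in the following problem.

\begin{problem}
Fix $\varepsilon>0$. Prove Conjecture \ref{conj-rota} for large $n$, assuming that every flat of rank $r$ contains at most $nr-\varepsilon n\min\{r,n-r\}$ elements of $B_1\cup\dots\cup B_n$.
\end{problem}

\end{document}
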